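\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\title{A short proof that the spiders' webs of exponential sums\\ contain Cantor bouquets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $p\ge3$ and $\omega=e^{2\pi i/p}$. Dourekas proved that the Julia set of $\sum_{k=0}^{p-1}\exp(\omega^kz)$ is a spider's web containing a Cantor bouquet whose curves, apart from their endpoints, are fast escaping. We give a short proof from textbook complex analysis. It includes the spider's web statement, which the original proof quotes from Sixsmith. It recovers the curves together with their endpoints, without locating any zero or critical point. As a supplement, we show that our bouquet is ambiently homeomorphic to a straight brush.
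\end{abstract}

\section{Introduction}

Throughout, $p\ge3$, $\omega=e^{2\pi i/p}$, $\lambda>0$ and
\[
f(z)=\lambda\sum_{k=0}^{p-1}\exp(\omega^kz).
\]
Let $F(f)$ and $J(f)$ be the Fatou and Julia sets, and let $M(r)=\max_{|z|=r}|f(z)|$. Fix $R_0>0$ with $M(r)>r$ for $r\ge R_0$. Following \cite{RS}, the \emph{fast escaping set} is
\[
A(f)=\{z:\text{there is } j \text{ with } |f^{n+j}(z)|\ge M^n(R_0)\text{ for all }n\}.
\]
A connected set $E$ is a \emph{spider's web} if there are bounded simply connected domains $G_1\subset G_2\subset\cdots$ with $\partial G_n\subset E$ and $\bigcup G_n=\C$.

Put $\kappa=\cot(\pi/p)$. For integers $m\neq0$, consider the disjoint convex half-strips
\[
T_m=\{x+iy:\ x>\kappa|y|,\ |y-2\pi m|<\pi\}.
\]
A point $z$ has \emph{itinerary} $s=s_0s_1\dots$ if $f^n(z)\in T_{s_n}$ for all $n\ge0$. Given a positive integer $N$, let $\Sigma$ be the space of integer sequences with all $|s_n|\ge N$, with the product topology and the shift $\sigma$. For $K\ge N$, let $\Sigma_K\subset\Sigma$ be the Cantor set of sequences with all $|s_n|\le K$.

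\begin{theorem}\label{main}
The set $J(f)$ is a spider's web. For every sufficiently large $N$, it contains a closed set $X$ with $f(X)\subset X$ and the following properties.
\begin{enumerate}
\item[(i)] Each component of $X$ is a simple curve from a finite endpoint to $\infty$, called a \emph{hair}. Each hair minus its endpoint lies in $A(f)$.
\item[(ii)] For $K\ge N$, each $s\in\Sigma_K$ is the itinerary of exactly one hair. These hairs form a closed set $X_K$ homeomorphic to $\Sigma_K\times[0,\infty)$. On their endpoints, $f$ is conjugate to $\sigma|_{\Sigma_K}$.
\item[(iii)] The endpoints of the hairs in $\bigcup_KX_K$ are dense in $X$. In particular, $X=\overline{\bigcup_KX_K}$.
\end{enumerate}
\end{theorem}

The term \emph{Cantor bouquet} has three meanings in the literature. In Dourekas's theorem \cite[Theorem~1.2]{D}, the bouquet is a Cantor set of hairs as in (ii). So Theorem~\ref{main} contains that theorem. It also contains his remark on $\lambda f$, since for even $p$ the map $z\mapsto-z$ conjugates $f$ to $-f$. Devaney and Tangerman \cite{DT} take the closure of an increasing union of such sets, as in (iii). The third meaning \cite{AO,BJR} is covered by the following supplement.

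\begin{theorem}\label{brush}
The set $X$ consists of all points with an itinerary in $\Sigma$. It is the image of a straight brush, in the sense of Aarts and Oversteegen, under a homeomorphism of the plane.
\end{theorem}

\paragraph{Previous results.}
Sixsmith \cite[Theorem~1.2]{S} proved that $J(f)$ is a spider's web, for a larger class of exponential sums, using results of Rippon and Stallard \cite{RS} and of Bergweiler and Karpi\'nska \cite{BK}. Dourekas \cite{D} quotes this and constructs the hairs with bounded itineraries, following \cite{Bod}. I know of no other proof of his theorem. The general results on Cantor bouquets in \cite{BJR} do not apply, because $f$ has no logarithmic tract \cite{S}.

The proof in \cite{D} locates the zeros of $f$ by a result of P\'olya and Szeg\H o and Rouch\'e's theorem, and the critical points by Laguerre's theorem. It then constructs the endpoints and the hairs separately, and joins them by the Branner--Hubbard criterion. Finally, it places the hairs in $J(f)$ by further results from \cite{S,BK}.

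\paragraph{What is new.}
The proof of Theorem~\ref{main}, in Sections \ref{s:ann}--\ref{s:web}, uses none of those results. There are three simplifications.
\begin{itemize}
\item One lemma, that no curve in $F(f)$ crosses a wide annulus, gives both the loops of the web and the inclusion $X\subset J(f)$.
\item The inverse branches come from a degree count and contract by the Schwarz lemma. No information on zeros or critical points is needed.
\item These branches lie within a bounded distance of explicit model contractions. One geometric series then gives all hairs, their endpoints and their continuous dependence on the itinerary.
\end{itemize}
Unbounded itineraries, part (iii) and the straight brush statement are not in \cite{D}. Theorem~\ref{brush} uses one quoted theorem of plane topology and is not needed for Theorem~\ref{main}.

Several ideas are borrowed. The lines on which two terms of $f$ have equal argument appear in \cite{S}. The half-strips and the behaviour of $f$ on their sides appear in \cite{D}. Our uses of Harnack's inequality and Montel's theorem follow classical arguments of Baker; compare \cite{B81,B84}. Pulling back the orbits of a model is a standard method for exponential maps, and our model is a variant of those in \cite{AO,R}.

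\section{The Fatou set crosses no wide annulus}\label{s:ann}

Clearly $f(\omega z)=f(z)$, $f(\bar z)=\overline{f(z)}$ and $M(r)\le\lambda pe^r$. In the sector $W=\{0\le\arg z\le\pi/p\}$ we have
\[
\re z\ge|z|\cos(\pi/p)\ge|z|/2,\qquad \re(\omega^kz)\le|z|\cos(2\pi/p)\quad(1\le k\le p-2).
\]
Hence, uniformly as $z\to\infty$ in $W$,
\begin{equation}\label{asym}
f(z)=\lambda e^z\bigl(1+q(z)+o(1)\bigr),\qquad\text{where } q(z)=e^{(\bar\omega-1)z}.
\end{equation}

Say that a compact curve \emph{spans} $(a,b)$ if it meets both $\{|z|\le a\}$ and $\{|z|\ge b\}$.

\begin{lemma}\label{ann}
For all sufficiently large $a$, no curve in $F(f)$ spans $(a,20a)$.
\end{lemma}

\begin{proof}
Let $r$ be a large integer multiple of $2\pi/\sin(2\pi/p)$. Let $P_r$ be the boundary of the regular polygon with vertices $r\omega^k$; it lies in $\{r/2\le|z|\le r\}$. The function $\im((\bar\omega-1)z)$ equals $-r\sin(2\pi/p)\in2\pi\mathbb Z$ at both $r$ and $r\omega$, so $q>0$ on the edge joining them. By \eqref{asym}, $|f|\ge\frac\lambda2e^{r/4}$ on $P_r\cap W$. By symmetry, this holds on all of $P_r$.

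Suppose that $a$ is large, $b\ge20a$, and $\gamma$ spans $(a,b)$. Then $\gamma$ meets such a polygon $P_r$ with $r=b-O(1)$. Since also $M(a)\le e^{2a}$, the curve $f(\gamma)$ spans $(e^{2a},e^{b/5})$.

Now let $\gamma$ span $(a_0,b_0)=(a,20a)$, and put $a_{n+1}=e^{2a_n}$, $b_{n+1}=e^{b_n/5}$. By induction, $b_{n+1}\ge a_{n+1}^2\ge20a_{n+1}$ and $f^n(\gamma)$ spans $(a_n,b_n)$. Moreover,
\begin{equation}\label{ratio}
\frac{\log b_{n+1}}{\log a_{n+1}}=\frac{b_n}{10a_n}\to\infty .
\end{equation}
Suppose that $\gamma\subset F(f)$. Since $b_n\to\infty$, normality gives a subsequence of $(f^n)$ tending to $\infty$ uniformly on a connected open neighbourhood of $\gamma$. Along this subsequence, $\log|f^n|$ is eventually positive and harmonic there. Harnack's inequality then bounds $\log b_n/\log a_n$, contradicting \eqref{ratio}.
\end{proof}

\section{Inverse branches}\label{s:inv}

Let $\Omega=\{w:\re w>0,\ \im w\ne0\}$. This union of two quadrants contains every $\overline{T_m}$. Put
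\[
x_m=2\pi\kappa|m|,\qquad \ell_m(t)=\log(t+e^{x_m})\quad(t\ge0).
\]
Since $x_m>1$, each $\ell_m$ is increasing and $\frac12$-Lipschitz.

\begin{lemma}\label{inv}
There is a constant $C$ such that the following hold for all sufficiently large $|m|$ and $|k|$.
\begin{enumerate}
\item[(a)] Each $w\in\Omega$ has exactly one $f$-preimage $L_m(w)$ in $T_m$.
\item[(b)] $L_m$ is $\frac12$-Lipschitz on $\overline{T_k}$.
\item[(c)] $|L_m(w)-\ell_m(\re w)-2\pi im|\le C$ for $w\in\overline{T_k}$.
\end{enumerate}
\end{lemma}

\begin{proof}
By symmetry, assume $m>0$, so that $\overline{T_m}\subset W$. Write $z=x+iy\in\overline{T_m}$ as $z=v+\xi$, where $\arg v=\pi/p$ and $\xi=x-\kappa|y|\ge0$. Since $\bar\omega v=\bar v$, the value $f(v)$ is real, and
\[
q(z)=e^{-2iy}e^{(\bar\omega-1)\xi}.
\]
As $\xi$ increases from $0$, the spiral $e^{(\bar\omega-1)\xi}$ starts at $1$ and its modulus decreases strictly to $0$. So its real part is bounded away from $-1$. On the horizontal sides of $T_m$ we have $e^{-2iy}=1$ and $e^z<0$. Hence, for large $m$, \eqref{asym} gives
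\begin{equation}\label{sides}
\re f<0\quad\text{on the horizontal sides of }T_m.
\end{equation}
Fix $\xi_0>0$ with $|e^{(\bar\omega-1)\xi_0}|=\frac14$. For large $m$, \eqref{asym} also gives, on $\overline{T_m}$,
\begin{equation}\label{size}
|f(z)|\le3\lambda e^x,\qquad\text{and}\qquad |f(z)|\ge\tfrac\lambda2e^x\ \text{ if }\xi\ge\xi_0 .
\end{equation}

(a) Let $Q$ be either quadrant of $\Omega$. By \eqref{sides}, and because $f$ is real on the slanted side of $T_m$, the set $f(\partial T_m)$ misses $Q$. Also $f(z)\sim\lambda e^z\to\infty$ as $z\to\infty$ in $T_m$. So $f\colon T_m\cap f^{-1}(Q)\to Q$ is proper, and all points of $Q$ have the same number of preimages in $T_m$, counted with multiplicity.

To count them, take $w=\lambda e^{t\pm i\pi/4}\in Q$ and let $t\to+\infty$. Every preimage in $T_m$ has the form $t+2\pi im\pm i\pi/4+o(1)$. Since $e^{-t}f(t+\zeta)\to\lambda e^\zeta$ locally uniformly, Hurwitz's theorem gives exactly one such preimage, and it is simple. So $L_m$ is well defined and holomorphic on $\Omega$.

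(b) If $|k|$ is large and $w\in\overline{T_k}$, then $\Omega$ contains the disc of radius $8$ about $w$. The map $L_m$ sends this disc into a strip of height $2\pi$, so the Schwarz--Pick lemma gives $|L_m'(w)|\le4/8$. Now use the convexity of $\overline{T_k}$.

(c) Let $z=L_m(w)$. We have $|w|/2\le\re w\le|w|$ and $|x_m-(x-\xi)|\le\kappa\pi$. Considering the cases $\xi\ge\xi_0$ and $\xi<\xi_0$ in \eqref{size}, we get
\[
\min\{\lambda/4,\ e^{-\xi_0-\kappa\pi}\}\le e^{-x}(\re w+e^{x_m})\le3\lambda+e^{\kappa\pi}.
\]
Taking logarithms bounds $|x-\ell_m(\re w)|$ independently of $m$, $k$ and $w$. Finally, $|y-2\pi m|<\pi$.
\end{proof}

Fix $N$ so large that Lemma~\ref{inv}, \eqref{sides} and \eqref{size} hold for $|m|,|k|\ge N$, and that
\begin{equation}\label{N}
x_N\ge2C,\qquad e^{x_N}\ge2\lambda p .
\end{equation}
For $s\in\Sigma$, write $L_s^n=L_{s_0}\circ\dots\circ L_{s_{n-1}}$ and $\ell_s^n=\ell_{s_0}\circ\dots\circ\ell_{s_{n-1}}$. These maps are $2^{-n}$-Lipschitz on each $\overline{T_k}$ with $|k|\ge N$ and on $[0,\infty)$, respectively.

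\section{The bouquet}\label{s:bouquet}

\paragraph{The model.}
For $(s,t)\in\Sigma\times\R$, put $t_0=t$ and $t_{n+1}=e^{t_n}-e^{x_{s_n}}$. Let $B$ be the closed set of pairs $(s,t)$ with $t_n\ge0$ for all $n$. On $B$ we have $t_n=\ell_{s_n}(t_{n+1})$, and so
\[
x_{s_n}\le t_n\le\exp^n(t).
\]
A bound on $t$ therefore leaves finitely many choices for each $s_n$. Hence each set $B\cap\{t\le r\}$ is compact.

The number $t_n$ increases strictly with $t$ and vanishes at $t=\ell_s^n(0)$. Also,
\begin{equation}\label{incr}
0\le\ell_s^{n+1}(0)-\ell_s^n(0)\le2^{-n}x_{s_n}.
\end{equation}
Therefore
\[
B=\{(s,t):t\ge\tau(s)\},\qquad\text{where }\tau(s)=\lim_{n\to\infty}\ell_s^n(0)\in(0,\infty].
\]
As $\Sigma$ is totally disconnected, the components of $B$ are the rays $\{s\}\times[\tau(s),\infty)$ with $\tau(s)<\infty$.

If $\tau(s)\le t<t'$, then the differences $d_n=t_n'-t_n$ satisfy
\[
d_{n+1}=e^{t_n}(e^{d_n}-1),\qquad\text{where } e^{t_n}\ge\max\{2,\ t_{n+1},\ 2\lambda p\}.
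\]
These three lower bounds give, in turn,
\begin{equation}\label{gap}
d_n\to\infty,\qquad d_n/t_n\to\infty,\qquad d_{n+1}\ge\lambda pe^{d_n}\ge M(d_n)\ \text{ for large }n.
\end{equation}

\paragraph{Embedding the model.}
For $(s,t)\in B$, put $w_n=t_n+2\pi is_n$. This point lies in $\overline{T_{s_n}}$ because $t_n\ge x_{s_n}$. By Lemma~\ref{inv}(c), $|L_{s_n}(w_{n+1})-w_n|\le C$. Hence
\[
|L_s^{n+1}(w_{n+1})-L_s^n(w_n)|\le2^{-n}C .
\]
So the limit $h(s,t)=\lim_nL_s^n(w_n)$ is uniform on $B$. The map $h$ is continuous and satisfies $|h(s,t)-w_0|\le2C$ and $h(s,t)=L_{s_0}(h(\sigma s,t_1))$. Consequently,
\begin{equation}\label{shadow}
f^n(h(s,t))=h(\sigma^ns,t_n)\in T_{s_n},\qquad |f^n(h(s,t))-w_n|\le2C .
\end{equation}
Thus $h(s,t)$ determines $s$, which is its itinerary. It also determines $t$, since $d_n\to\infty$. So $h$ is injective. It is proper, since $|h(s,t)|\ge t-2C$. Hence $h$ is a homeomorphism onto a closed set $X=h(B)$ with $f(X)\subset X$. The components of $X$ are the hairs $h(\{s\}\times[\tau(s),\infty))$.

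\paragraph{Proof of (i) and of $X\subset J(f)$.}
Let $\tau(s)\le t<t'$, $z=h(s,t)$ and $z'=h(s,t')$. By \eqref{N}, $t_n\ge2C$. So \eqref{shadow} gives
\[
|f^n(z)|\le2\re f^n(z)\le4t_n,\qquad |f^n(z')|\ge t_n'-2C\ge d_n .
\]
By \eqref{gap}, for large $j$ we have $|f^{n+j}(z')|\ge M^n(d_j)\ge M^n(R_0)$ for all $n$. So $z'\in A(f)$.

By \eqref{gap} again, for large $n$ the image of the arc $h(\{s\}\times[t,t'])$ under $f^n$ spans $(d_n/20,d_n)$. Since $f(F(f))\subset F(f)$, Lemma~\ref{ann} shows that this arc meets $J(f)$. This holds for every subarc of every hair, and $J(f)$ is closed. Hence $X\subset J(f)$.

\paragraph{Proof of (ii).}
By \eqref{incr}, the limit defining $\tau$ is uniform on $\Sigma_K$, so $\tau$ is finite and continuous there. Hence $(s,u)\mapsto h(s,\tau(s)+u)$ is a homeomorphism from $\Sigma_K\times[0,\infty)$ onto the closed set $X_K=h(B\cap(\Sigma_K\times\R))$. Since $\tau(s)=\ell_{s_0}(\tau(\sigma s))$, \eqref{shadow} gives $f(h(s,\tau(s)))=h(\sigma s,\tau(\sigma s))$. This is the required conjugacy.

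\paragraph{Proof of (iii).}
Given $(s,t)\in B$ and $n$, choose $m\ge N$ with $|x_m-t_n|\le2\pi\kappa$. The map $\ell_m$ sends $[0,x_m+1]$ into $[x_m,x_m+1]$, so $\tau(mmm\dots)$ lies in the latter interval. Since $t=\ell_s^n(t_n)$, the bounded sequence $s'=s_0\dots s_{n-1}mmm\dots$ satisfies $|\tau(s')-t|\le2^{-n}(2\pi\kappa+1)$. So $h(s',\tau(s'))\to h(s,t)$ as $n\to\infty$.

\section{The spider's web}\label{s:web}

Let $U_n$ be the union of the disc $\{|z|<n\}$ and all components of $F(f)$ that meet it. This is a domain, and it is bounded by Lemma~\ref{ann}. Any component of $F(f)$ that meets $\overline{U_n}$ meets $U_n$, and so lies in $U_n$. Hence $\partial U_n\subset J(f)$. Let $G_n$ be $U_n$ together with the bounded components of its complement. The $G_n$ are bounded simply connected domains, they increase to $\C$, and $\partial G_n\subset\partial U_n\subset J(f)$.

It remains to show that $J(f)$ is connected. Suppose that it is the union of disjoint nonempty closed sets $J_1$ and $J_2$. Each $\partial G_n$ is connected, so we may assume that $\partial G_n\subset J_1$ for infinitely many $n$. For a large such $n$, the set $Y=J_2\cap G_n$ is nonempty and compact, and has positive distance from $J(f)\setminus Y$. So $Y$ has a bounded open neighbourhood $D$ with $\partial D\subset F(f)$.

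Each $f^k(D)$ is bounded and open, and its boundary lies in $f^k(\partial D)\subset F(f)$. A hair is an unbounded connected subset of $J(f)$, so it misses every $f^k(D)$. By Montel's theorem, $D\subset F(f)$. This contradicts $Y\subset J(f)$ and completes the proof of Theorem~\ref{main}. \qed

\section{Supplement: proof of Theorem \ref{brush}}

Note that $L_m(X)\subset X$ for $|m|\ge N$, since $L_m(h(s,t))=h(ms_0s_1\dots,\ell_m(t))$.

\paragraph{Every point with an itinerary in $\Sigma$ lies in $X$.}
Let $z$ have itinerary $s\in\Sigma$, and put $z_n=f^n(z)$ and $v_n=\re z_n+2C$. By Lemma~\ref{inv}(c),
\[
v_n\ge\ell_{s_n}(\re z_{n+1})+C\ge\ell_{s_n}(v_{n+1}).
\]
Iterating gives $v_n\ge\tau(\sigma^ns)$. The point $h(\sigma^ns,v_n)\in X\cap T_{s_n}$ lies within $4C+\pi$ of $z_n$. Applying $L_s^n$ gives $\operatorname{dist}(z,X)\le2^{-n}(4C+\pi)$ for all $n$, so $z\in X$. In particular, each hair is the whole set of points with its itinerary.

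\paragraph{The topological criterion.}
We use the following result of Alhabib and Rempe-Gillen \cite[Theorem~2.8]{AR}, which rests on \cite{AO}.
\begin{quote}
\emph{A closed set $X\subset\C$ is ambiently homeomorphic to a straight brush if and only if $X\cup\{\infty\}$ is a Lelek fan with top $\infty$ and every point of $X$ that is accessible from $\C\setminus X$ is an endpoint.}
\end{quote}
A Lelek fan is a smooth fan whose endpoints are dense \cite[Definition~2.4]{AR}. The space $\Sigma$ embeds in a Cantor set, and the sets $B\cap\{t\le r\}$ are compact. So $X\cup\{\infty\}\cong B\cup\{\infty\}$ is a compact union of segments issuing from the vertex of the cone over a Cantor set. It is therefore a smooth fan with top $\infty$, and its endpoints are dense by (iii).

\paragraph{Only endpoints are accessible.}
Let $z=h(s,t)$ with $t>\tau(s)$, and let $\zeta=h(s,\tau(s))$. Write $z_n=f^n(z)$ and $\zeta_n=f^n(\zeta)$. Suppose that a curve $\alpha\colon[0,1]\to\C$ has $\alpha(0)=z$ and $\alpha((0,1])\cap X=\emptyset$. Let $\delta>0$ be its distance from $\zeta$.

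Let $u_n\in(0,\infty]$ be the first time at which $f^n\circ\alpha$ leaves $T_{s_n}$. No point $\alpha(u)$ with $u>0$ has itinerary $s$, so $\inf_nu_n=0$. Hence there are arbitrarily large $n$ with $u_n<\min_{k<n}u_k$. We consider only such $n$.

The curve $\beta=f^n\circ\alpha|_{[0,u_n]}$ joins $z_n$ to $\partial T_{s_n}$ within $\overline{T_{s_n}}$, and $L_s^n\circ\beta=\alpha|_{[0,u_n]}$. So $|\beta-\zeta_n|\ge2^n\delta$. For large $n$ we have $\re z_n>\re\zeta_n$, by \eqref{gap} and \eqref{shadow}. Since $\beta$ is connected and the strip has height $2\pi$, it follows that
\[
\re\beta\ge\re\zeta_n+2^n\delta-2\pi .
\]
Thus $\xi\ge\xi_0$ along $\beta$ for large $n$, and $\beta$ ends on a horizontal side. By \eqref{sides} and \eqref{size}, the curve $f\circ\beta$ joins $z_{n+1}$ to the left half-plane, and $\min|f\circ\beta|/|\zeta_{n+1}|\to\infty$.

Let $m^-<s_{n+1}<m^+$ be the neighbours of $s_{n+1}$ in $\{m:|m|\ge N\}$. Let $H^\pm\subset T_{m^\pm}$ be the hairs with endpoints $L_{m^\pm}(\zeta_{n+2})$. By Lemma~\ref{inv}(c), these endpoints lie within a distance of $\zeta_{n+1}=L_{s_{n+1}}(\zeta_{n+2})$ that is bounded independently of $n$. Since $|\zeta_{n+1}|\ge1$, for large $n$ they lie in a disc $\Delta$ about $0$ that $f\circ\beta$ misses.

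The curve $f\circ\beta$ also misses $H^\pm$. This is clear at its two ends. If $0<u<u_n$ and $f(\beta(u))\in X$, then $\alpha(u)=L_s^{n+1}(f(\beta(u)))\in X$, which is false.

Extend $f\circ\beta$ by two horizontal rays, one to the right from $z_{n+1}$ and one to the left from its other end. The extended curve misses the connected set $H^-\cup\Delta\cup H^+$. But it separates the far end of $H^+$ from the far end of $H^-$. This contradiction proves Theorem~\ref{brush}. \qed

\end{document}
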